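\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Classical distance-regular graphs with $b<-1$]{On classical distance-regular graphs with $b<-1$ and Hermitian hemisystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combining a spectral argument, the integrality of an eigenfunction and a count modulo a prime, we prove that no distance-regular graph has classical parameters $\bigl(d,-q,-\frac{q+1}{2},-\frac{1+(-q)^d}{2}\bigr)$ with $d\ge4$. This is the family left open by Weng in 1999. It follows that a classical distance-regular graph with $b<-1$, $c_2>1$ and $d\ge4$ is a Hermitian dual polar graph or a Hermitian forms graph. Along the way, we show that the dual polar space $DH(2d-1,q^2)$ has no hemisystem, for every $d\ge4$ and every $q$.
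\end{abstract}

\maketitle

\section{Introduction}

Bannai and Ito~\cite{BI} asked for a classification of the $Q$-polynomial distance-regular graphs of large diameter. A central part of their problem concerns graphs with classical parameters $(d,b,\alpha,\beta)$, see \cite[Chapter~6]{BCN} and \cite{DKT}. For $d\ge3$, the base $b$ is an integer other than $0$ and $-1$. The case $b=1$ was solved by Terwilliger~\cite[Theorem~6.1.1]{BCN}, while for $b\ge2$ new families are still being found~\cite{QXGK}. This paper is about the remaining case $b<-1$.

Weng~\cite{W99} proved that a classical graph with $b=-q<-1$, $d\ge4$, $a_1\ne0$ and $c_2>1$ is the dual polar graph ${}^2A_{2d-1}(q)$, or a Hermitian forms graph, or has parameters
\begin{equation}\label{eq:par}
(d,b,\alpha,\beta)=\Bigl(d,\,-q,\,-\frac{q+1}{2},\,-\frac{1+(-q)^d}{2}\Bigr).
\end{equation}
Hiraki~\cite{Hir} treated $a_1=0$, where the only undecided parameters with $c_2>1$ are again \eqref{eq:par}, with $q=3$.

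These parameters have a geometric origin. A \emph{hemisystem} of the dual polar space $DH(2d-1,q^2)$ is a set of generators of the Hermitian polar space $H(2d-1,q^2)$ that contains exactly half of the $q+1$ generators on each next-to-maximal subspace. Vanhove~\cite{Van} showed that a hemisystem induces a distance-regular graph with parameters \eqref{eq:par}. For $d=2$, hemisystems exist for every odd prime power $q$~\cite{CP}. For $d\ge3$, computer searches exclude them when $q\in\{3,5\}$~\cite{BLL}. Adriaensen, De Beule, D'haeseleer and Mattheus~\cite{ADDM} derived the nonexistence of the graphs with $q\ge5$ from a theorem of Tian et al.~\cite{Tian}. However, their note now reports that \cite{Tian} depends on a misquoted result, and that the conclusion should be regarded as not proven. We do not use \cite{Tian}.

We prove that for $d\ge4$ neither the hemisystems nor the graphs exist, with no condition on $q$ (Theorems~\ref{thm:hemi} and~\ref{thm:main}). This completes the classification of classical graphs with $b<-1$, $c_2>1$ and $d\ge4$ (Corollary~\ref{cor:class}). Our proof does not reach $d=3$.

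The plan loosely resembles the work of Gavrilyuk and Vidali~\cite{GV} on $b=2$. They confine the local eigenvalues by spectral means, restrict them further because they are algebraic integers, and obtain a contradiction from the divisibility of a count of geodetically closed subgraphs. Their main tool, the Terwilliger polynomial, adds nothing here, since our local graphs are disjoint unions of cliques. We work with other objects.

First, we determine the spectrum of a graph formed by closed subgraphs, and deduce that a graph with parameters \eqref{eq:par} and $d=4$ yields a hemisystem. Next, we expand the $\pm1$-valued function $f$ of a hemisystem around one vertex. Its Fourier spectrum is confined to matrices of rank at most one, and the integrality of $f$ bounds the $p$-adic valuations of the coefficients, where $p$ is the characteristic. We then split $f$ as $f_++f_-$ and sum the identity
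\begin{equation}\label{eq:identity}
2(f_+^3+f_-^3)f-3(f_+^2+f_-^2)=-1,
\end{equation}
which follows from $f^2=1$, over a ball of radius $2$. The ball has $1$ vertex modulo $p$, whereas each of the four terms on the left has sum $0$ modulo $p$.

Several ingredients are known. The use of closed subgraphs and of the projective space at a vertex is due to Weng~\cite{W98,W99}. Lemma~\ref{lem:fourier} is a form of the Weil representation of the unitary group~\cite{Ger}, and expressing moments as sums over totally isotropic subspaces is familiar from the theory of stabilizer states~\cite{GNW}. Estimating character sums digit by digit with Stickelberger's theorem goes back to Ax~\cite{Ax}; see also Wan~\cite{Wan}. The splitting of $f$ was suggested by the Hodge decomposition of Fermat varieties, which is not needed in the proofs.

\section{Closed subgraphs in classical distance-regular graphs with $b<-1$}\label{sec:closed}

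For the standard notation we refer to \cite{BCN,DKT}. A distance-regular graph of diameter $d$ has classical parameters $(d,b,\alpha,\beta)$ if
\[
b_i=([d]_b-[i]_b)(\beta-\alpha[i]_b),\qquad c_i=[i]_b(1+\alpha[i-1]_b),
\]
where $[i]_b=1+b+\dots+b^{i-1}$. Throughout, $Q=q^2$, $[i]=[i]_Q$, and $\gauss{n}{i}$ is the Gaussian coefficient with base $Q$.

For the parameters \eqref{eq:par}, with $b=-q<-1$, we have
\begin{equation}\label{eq:bc}
b_i=\frac{b^{2d}-b^{2i}}{2(1-b)},\qquad c_i=\frac{(1-b^i)(1+b^{i-1})}{2(1-b)},\qquad c_i+a_i=\frac{q-1}{2}\,[i].
\end{equation}
In particular $c_2=(q-1)^2/2$, so $q$ is odd and $c_2>1$. By induction, $k_i=\frac12q^{i^2}\gauss{d}{i}(1+b^{-i})$, and the $q$-binomial theorem gives the number of vertices as
\[
n_d=\frac12\prod_{i=1}^d(q^{2i-1}+1).
\]

An induced subgraph $\Delta$ is \emph{closed} if it contains every vertex $z$ with $\partial(x,z)+\partial(z,y)\le\partial(x,y)+1$ for some $x,y\in\Delta$.

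\begin{theorem}\label{thm:closed}
{\rm \cite{W98}, \cite[Theorem~5.7]{W99} for $a_1\neq0$, \cite{Hir} for $a_1=0$.}
Let $\G$ have classical parameters with $d\ge3$, $b<-1$, $c_2>1$ and $a_2>0$. Then every closed subgraph of $\G$ is distance-regular, and any two vertices at distance $t$ lie in a closed subgraph of diameter $t$. \qed
\end{theorem}

This applies to a graph with parameters \eqref{eq:par}. A closed subgraph of diameter $t$ inherits $c_i$ and $a_i$ for $i\le t$. By \eqref{eq:bc}, it has parameters \eqref{eq:par} with $d=t$. Intersections of closed subgraphs are closed, and nested closed subgraphs of the same valency are equal. Hence two vertices $x,y$ lie in a unique closed subgraph $\Delta(x,y)$ of diameter $\partial(x,y)$, and it is contained in every closed subgraph on $x$ and $y$.

\underline{In the rest of this section, $\G$ has parameters \eqref{eq:par} with $d=4$.} Its closed subgraphs of diameter $1$, $2$ and $3$ are called \emph{lines}, \emph{quads} and \emph{maxes}.

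\begin{lemma}\label{lem:proj}
The lines, quads and maxes on a vertex $x$ are the points, lines and planes of a projective $3$-space of order $Q$.
\end{lemma}

\begin{proof}
Let $\Delta\ni x$ be closed of diameter $t$. By \eqref{eq:bc}, it contains $[t]$ lines on $x$. Let $\ell\not\subseteq\Delta$ be a line on $x$. Take $z\in\ell\setminus\{x\}$, and $y\in\Delta$ with $\partial(x,y)=t$. As $z\notin\Delta$, we have $\partial(y,z)=t+1$, so $\Delta(y,z)$ contains $x$, $\Delta$ and $\ell$. Thus we obtain a linear space with $[4]$ points and $Q+1$ points per line, in which any three non-collinear points lie in a subspace with $[3]$ points. Such a subspace is a projective plane, and the result follows.
\end{proof}

It follows that two distinct maxes are disjoint or meet in a quad, and that a quad lies in $Q+1$ maxes. Call two maxes \emph{adjacent} if they meet in a quad. There are $n_4[4]/n_3=(q^7+1)[4]$ maxes. Each contains $n_3[3]/n_2$ quads, and so is adjacent to $\kappa=Q(q^5+1)[3]$ maxes.

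\begin{lemma}\label{lem:srg}
Two adjacent maxes have exactly $\kappa-q^{11}-1$ common neighbours.
\end{lemma}

\begin{proof}
Let $A_i$ be the distance matrices of $\G$, and put $n=n_4$, $G_m=\sum_ib^{-mi}A_i$, $A'=2(1-b)A_1+2I$ and $\theta_m=b^{8-m}+b^m$. By \eqref{eq:bc},
\begin{equation}\label{eq:rec}
A'G_m=\theta_mG_m-\frac{(b-1)(b^m-1)}{b}G_{m-1}-\frac{(b^m-1)(b^{m-1}-1)}{b^m}G_{m-2}.
\end{equation}
Let $n\sigma_m$ be the row sum of $G_m$. The row sum of $A'$ is $\theta_0$, so \eqref{eq:rec} gives
\[
\sigma_1=\sigma_2=\frac{1-b}{b^8-b},\qquad \sigma_3=\sigma_4=\sigma_1\,\frac{1-b^3}{b^8-b^3}.
\]
Put $F_m=G_m-\sigma_mJ$ and $\tau=(1-b^2)/(b^7-b^2)$. By \eqref{eq:rec}, $A'$ multiplies $F_1$ by $\theta_1$ and $F_2-\tau F_1$ by $\theta_2$. These two matrices are therefore multiples of distinct primitive idempotents. Moreover,
\[
\frac{\tr F_m^2}{\tr F_m}=n\,\frac{\sigma_{2m}-\sigma_m^2}{1-\sigma_m},
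\]
which equals $n\sigma_1$ for $m=1$ and $\rho:=n\sigma_1\tau$ for $m=2$. The first value shows that $F_2$ has eigenvalue $\rho$ on the first idempotent. The second then forces its eigenvalue on the other idempotent to be $0$ or $\rho$.

Let $N$ be the vertex--max incidence matrix. By Lemma~\ref{lem:proj},
\[
NN^\top=\sum_i[4-i]A_i=\frac{b^8G_2-J}{Q-1}.
\]
The non-principal eigenvalues of this matrix are $0$ and $b^8\rho/(Q-1)=n_2q^5(q+1)$. Since $N^\top N=n_3I+n_2B$, where $B$ is the adjacency matrix of the maxes, the non-principal eigenvalues of $B$ lie in $\{q^6-1,\,-q^5-1\}$. So $(B-(q^6-1)I)(B+(q^5+1)I)$ is a multiple of $J$. Comparing a diagonal entry with the entry of an adjacent pair gives the result.
\end{proof}

\begin{proposition}\label{prop:embed}
The number $q$ is a prime power, and $DH(7,q^2)$ has a hemisystem.
\end{proposition}

\begin{proof}
Let $\Omega$ be a quad, and let $P_0,\dots,P_Q$ be the maxes on it. Any other max that meets $\Omega$ does so in a line, and is adjacent to every $P_i$. There are $(q^3+1)(Q+1)$ lines in $\Omega$, so there are $t=Q^2(Q+1)(q^3+1)$ such maxes. Note that $\kappa=t+Q+q^{11}$. By Lemma~\ref{lem:srg}, no max disjoint from $\Omega$ is adjacent to two of the $P_i$, and each $P_i$ is adjacent to $q^{11}$ maxes disjoint from $\Omega$. The number of maxes disjoint from $\Omega$ is $(q^7+1)[4]-(Q+1)-t=(Q+1)q^{11}$. Hence each of them is adjacent to exactly one $P_i$.

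So the geometry with the maxes as points and the quads as lines satisfies the one-or-all axiom. Its lines are thick, and no point is collinear with all others. It is therefore a nondegenerate polar space~\cite{BS}. The maxes on a vertex $x$ form a singular $3$-space $\pi_x$, so the rank $r$ is at least $4$, and the polar space is classical~\cite{Tits}. It then has $(Q^{r-1+\eta}+1)[r]$ points, where $\eta\in\{0,\frac12,1,\frac32,2\}$ is its type. This forces $r=4$ and $\eta=\frac12$, so it is $H(7,q^2)$.

The generators $\pi_x$ are distinct. A plane of $\pi_x$ consists of the maxes on a line $\ell\ni x$ of $\G$, and it lies in $\pi_y$ precisely when $y\in\ell$. Thus every plane lies in $0$ or $(q+1)/2$ of the $\pi_x$. Since $n_4$ is half the number of generators, counting incident pairs shows that $0$ does not occur.
\end{proof}

\section{Integral eigenfunctions of $DH(7,q^2)$}\label{sec:eig}

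\underline{From now on, $q=p^e$ for an odd prime $p$.} Let $K$ be the field obtained from $\mathbb{Q}_p$ by adjoining the $p(Q-1)$-th roots of unity. Let $\OO$ be its ring of integers, and $\nu$ its valuation, with $\nu(p)=1$. Let $\omega\colon\F_Q\to\OO$ be the Teichm\"uller character, with $\omega(0)=0$, and let $\chi$ be a nontrivial additive character of $\F_q$. We write $\bar x=x^q$ and $\Tr x=x+\bar x$ for $x\in\F_Q$, and $y^+=\max(y,0)$ for real $y$.

Let $V=\F_Q^4$, and let $V'$ be the space of semilinear forms on $V$. The skew-Hermitian form $\xi(w)-\overline{\xi'(v)}$, on pairs $(v,\xi),(w,\xi')\in V\oplus V'$, defines $H(7,q^2)$. Its generators correspond to the pairs $(Y,M)$, where $Y\le V$ and $M$ is a Hermitian form on $Y$. The generator $(Y,M)$ is $\{(v,\xi)\mid v\in Y,\ \xi|_Y=M(v,\cdot)\}$, and its distance from $V'$ is $\dim Y$. We write $M(v)$ for $M(v,v)$. If $\ell$ is a nonzero linear form on $Y$ with kernel $Y'$, then
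\begin{equation}\label{eq:pencil}
(Y',M|_{Y'})\quad\text{and}\quad(Y,M+t\ell\bar\ell)\quad(t\in\F_q)
\end{equation}
are the $q+1$ generators on a plane.

For $\phi\colon V\to K$, define
\[
f_\phi(Y,M)=(-q)^{4-\dim Y}\sum_{v\in Y}\phi(v)\chi(M(v)).
\]
This function has sum $0$ on each set \eqref{eq:pencil}. Call $\phi$ \emph{integral} if $f_\phi(V,M)\in\OO$ for all $M$. Then all values of $f_\phi$ lie in $\OO$, by \eqref{eq:pencil}.

\begin{lemma}\label{lem:fourier}
If $f$ has sum $0$ on each set \eqref{eq:pencil}, then $f=f_\phi$ for some $\phi$ such that $\phi(\zeta v)=\phi(v)$ whenever $\zeta^{q+1}=1$.
\end{lemma}

\begin{proof}
Expand $f(V,\cdot)$ in the characters $M\mapsto\chi(\tr MN)$, where $N$ is a Hermitian matrix, and write linear forms as rows. The sum $\sum_tf(V,M+t\ell\bar\ell)$ depends only on the restriction of $M$ to $\ker\ell$. So if $N$ occurs in $f$ and $\ell N\ell^*=0$, then its character is trivial on the forms vanishing on $\ker\ell$, that is, $N\ell^*=0$. A Hermitian form of rank at least $2$ has an isotropic vector outside its radical. Hence $N=vv^*$ for some $v\in V$, unique up to a factor $\zeta$ as above. This gives $\phi$ with $f(V,\cdot)=f_\phi(V,\cdot)$, and these values determine the others by \eqref{eq:pencil}.
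\end{proof}

Let $\lambda(g)$ be the sum of a function $g$ over the generators with $\dim Y\le2$. Then
\begin{equation}\label{eq:lambda1}
\lambda(1)=1+q[4]+q^4\gauss{4}{2}\equiv1\pmod p.
\end{equation}
For $n\in\{2,4\}$, give $\F_Q^n$ the Hermitian form $\sum_ix_i\bar y_i$, and define
\[
T(\phi_1,\dots,\phi_n)=\sum_L\ \sum_{v_1,\dots,v_n}\phi_1(v_1)\cdots\phi_n(v_n).
\]
Here $L$ runs over the totally isotropic subspaces of $\F_Q^n$ of dimension $n/2$, and $v_1,\dots,v_n\in V$ run over the rows of the $n\times4$ matrices with all columns in $L$. Note that $T$ is unchanged when the same invertible linear substitution is made in all $\phi_i$.

\begin{lemma}\label{lem:count}
Let the $\phi_i$ be integral, and put $f_i=f_{\phi_i}$. Then, modulo $p\OO$,
\[
\lambda(f_1f_2)\equiv q^7\,T(\phi_1,\phi_2),\qquad
\lambda(f_1f_2f_3f_4)\equiv q^{12}\,T(\phi_1,\phi_2,\phi_3,\phi_4).
\]
\end{lemma}

\begin{proof}
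Let $\Sigma_r\in\OO$ be the sum of $f_1\cdots f_n$ over the generators with $\dim Y=r$. Let $S_s$ be the sum of $\prod_i\phi_i(v_i)$ over the matrices whose column space is totally isotropic of dimension $s$. Summation over $M$ removes the matrices whose column space is not totally isotropic, so
\[
\Sigma_r=q^{n(4-r)+r^2}\sum_{s\le r}\gauss{4-s}{r-s}S_s.
\]
For $n=2$ we have $S_2=0$ and $T=S_1+(q+1)S_0$, whence
\[
q^7T=\Sigma_1+(1-q-q^3-q^5)\Sigma_0,\qquad \Sigma_2=q[3]\Sigma_1-(Q+Q^3)[3]\Sigma_0.
\]
For $n=4$ we have $T=S_2+(q+1)S_1+(q+1)(q^3+1)S_0$, whence
\[
q^{12}T=\Sigma_2+(1-q-q^3)\Sigma_1+(1-q+q^2-q^3+q^4+q^6)\Sigma_0.\qedhere
\]
\end{proof}

We next introduce a notation for exponents that keeps track of their $p$-ary digits. A \emph{weight} is a sequence $w=(w(j))_{j\in\Z/2e\Z}$ of nonnegative rationals whose \emph{digits} $pw(j)-w(j+1)$ are nonnegative integers. Every choice of such digits belongs to exactly one weight. A nonzero weight has no zero term, and if one term is an integer, then all are. We put $|w|=\sum_jw(j)$, which is the digit sum divided by $p-1$, and $w'(j)=w(j+e)$. Inequalities between sequences are meant termwise, and $\one$ is the all-one sequence. For $x\in\F_Q$, we write
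\[
x^w=\omega(x)^{(Q-1)w(0)}\in\OO\qquad(\text{with }0^0=1).
\]
The exponent is a nonnegative integer, $x^{w_1+w_2}=x^{w_1}x^{w_2}$, and $\bar x^w=x^{w'}$. For tuples we put $x^w=\prod_kx_k^{w_k}$.

A weight is \emph{reduced} if $w\le\one$. The reduced weights give the exponents $0,\dots,Q-1$, and hence a basis of the functions on $\F_Q$. Every weight $w$ has a unique \emph{reduction}, that is, a reduced weight defining the same function. It is obtained from $w$ by subtracting a sequence of nonnegative integers. The sum $\sum_xx^w$ is $Q$ if $w=0$, is $Q-1$ if $w$ is a nonzero integer sequence, and is $0$ otherwise. Therefore
\begin{equation}\label{eq:sum}
\nu\Bigl(\sum_{x\in\F_Q}x^w\Bigr)\ge\sum_j(1-w(j))^+.
\end{equation}
In the same way, if $w=w'$, then
\begin{equation}\label{eq:sumq}
\nu\Bigl(\sum_{t\in\F_q}\omega(t)^{(q-1)w(0)}\Bigr)\ge\sum_{j=0}^{e-1}(1-w(j))^+.
\end{equation}

Stickelberger's theorem on Gauss sums, for $\F_Q$ and for $\F_q$, takes the following form.

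\begin{theorem}\label{thm:stick} {\rm (See \cite{Ax}.)}
For $x\in\F_Q$ and $t\in\F_q$,
\[
\chi(\Tr x)=\sum_wg_wx^w,\qquad \chi(tx\bar x)=\sum_{w=w'}\tilde g_w\,\omega(t)^{(q-1)w(0)}x^w,
\]
where the sums are over reduced weights, $\nu(g_w)=|w|$ and $\nu(\tilde g_w)=|w|/2$. \qed
\end{theorem}

\begin{lemma}\label{lem:add}
Let $w$ be reduced. Then $(x_1+\dots+x_n)^w$ is a linear combination of the functions $x_1^{w_1}\cdots x_n^{w_n}$, where the $w_k$ are reduced and $\sum_kw_k$ has reduction $w$. The coefficient has valuation exactly $|\epsilon|$, where $\epsilon=\sum_kw_k-w$.
\end{lemma}

\begin{proof}
Compare the coefficients of $t^w$ in $\chi(\Tr t\sum_kx_k)=\prod_k\chi(\Tr tx_k)$, where $t\in\F_Q$. The coefficient in question is $g_w^{-1}\prod_kg_{w_k}$.
\end{proof}

Call a weight $h$ \emph{balanced} if $h-h'$ is an integer sequence. Since $h(e)\equiv qh(0)$ modulo $1$, this means that $\zeta^h=1$ whenever $\zeta^{q+1}=1$. So the function $\phi$ of Lemma~\ref{lem:fourier} can be written uniquely as
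\begin{equation}\label{eq:expand}
\phi(v)=\sum_w\gamma_wv^w,
\end{equation}
where $w$ runs over the $4$-tuples of reduced weights with balanced sum. Integrality restricts these coefficients.

\begin{proposition}\label{prop:coef}
If the function \eqref{eq:expand} is integral and $w$ has sum $h$, then
\[
\nu(\gamma_w)\ge\sum_{j=0}^{e-1}\bigl(\min\{h(j),h(j+e)\}-4\bigr).
\]
\end{proposition}

\begin{proof}
The $\OO$-span $\mathcal{A}$ of the functions $v\mapsto\chi(M(v))$ is a ring, and $\sum_v\phi(v)\psi(v)\in\OO$ for all $\psi\in\mathcal{A}$. Let $\nu(\varpi)=1/(p-1)$, and let $u_j$ be the weight whose only nonzero digit is a $1$ in position $j$. Apply Theorem~\ref{thm:stick} to the forms $\Tr(tv_k\bar v_l)$ and $tv_k\bar v_k$, and average over $t\ne0$ against a multiplicative character. This gives
\begin{equation}\label{eq:gens}
\varpi\,v_k^{u_j}v_l^{u_{j+e}}\in\mathcal{A}\qquad\text{for all }j,k,l.
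\end{equation}

Let $a=(a_1,\dots,a_4)$ be a tuple of weights with balanced sum $s$, and put $\hat s=\max(s,s')$. This is a weight, and $\hat s-s$ is an integer sequence that vanishes at some position $j_0$. We raise the $a_k$ by nonnegative integer sequences to weights $\hat a_k$ with sum $\hat s$, going round the cycle from $j_0$, where no increment is made. Suppose that the $\hat a_k(j)$ have been chosen. The numbers $p\hat a_k(j)-a_k(j+1)$ are nonnegative integers with sum $p\hat s(j)-s(j+1)\ge\hat s(j+1)-s(j+1)$. So we can choose increments at $j+1$ that are bounded by these numbers and have the required total. On returning to $j_0$, the increments are zero. A zero weight stays zero, so $v^{\hat a}=v^a$.

As $\hat s=\hat s'$, the digits of $\hat a$ in positions $j$ and $j+e$ have the same total. Pairing them off writes $v^{\hat a}$ as a product of $(p-1)\sum_{j<e}\hat s(j)$ monomials as in \eqref{eq:gens}. Hence
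\begin{equation}\label{eq:moment}
\nu\Bigl(\sum_v\phi(v)v^a\Bigr)\ge-\sum_{j=0}^{e-1}\max\{s(j),s(j+e)\}.
\end{equation}

Finally, consider the basis of functions on $\F_Q$ that is dual to the $x^u$, $u$ reduced, under summation. It consists of $x^{\one-u}/(Q-1)$ for $u\ne0,\one$, of $1-x^{\one}$ for $u=0$, and of $\frac{Q}{Q-1}x^{\one}-1$ for $u=\one$. So $\gamma_w$ is an $\OO$-linear combination of sums $Q^m\sum_v\phi(v)v^a$, where $m\ge0$ and $a$ has balanced sum $s\le(4+m)\one-h$. As $\nu(Q^m)=2em$, the result follows from \eqref{eq:moment}.
\end{proof}

\section{Sums over totally isotropic lines}\label{sec:sums}

In this section we estimate $T$ on four monomials. An \emph{array} is a $4\times4$ matrix $W=(w_{ik})$ of weights whose row sums $h_1,\dots,h_4$ are balanced. We denote its column sums by $r_1,\dots,r_4$, and put
\[
H=\sum_ih_i=\sum_kr_k,\qquad \mu(j)=\sum_i\min\{h_i(j),h_i(j+e)\}.
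\]
Let $T(W)$ be the value of $T$ on the monomials given by the rows of $W$. If $W_k$ is the $k$-th column, then
\[
T(W)=\sum_L\prod_{k=1}^4J_L(W_k),\qquad\text{where}\quad J_L(a)=\sum_{z\in L}z^a.
\]
Reducing the entries does not change $T(W)$. We call a column \emph{thin} if its sum is $\one$.

\begin{lemma}\label{lem:crude}
Let $a$ be a column with sum $r$. Then $\nu(J_L(a))\ge\sum_j(2-r(j))^+$, and $J_L(a)=0$ unless $r$ is an integer sequence.
\end{lemma}

\begin{proof}
We may assume that $a$ is reduced. Write $z=y_1z_1+y_2z_2$ in a basis of $L$, and expand $z^a$ by Lemma~\ref{lem:add}. In a term whose coefficient has valuation $|\epsilon|$, the weights of $y_1$ and $y_2$ add up to $r+\epsilon$. Now apply \eqref{eq:sum}. For the second assertion, replace $z$ by a scalar multiple.
\end{proof}

This bound is too weak when $e$ is large. The next lemma improves it when a column can be split. Define
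\begin{align*}
\Theta_0(W)&=\sum_{j=0}^{e-1}\max\{4-\mu(j),\ 8-H(j),\ 8-H(j+e)\},\\
\Theta_1(W)&=\sum_{j=0}^{e-1}\bigl(2+(9-H(j))^++(9-H(j+e))^+\bigr).
\end{align*}

\begin{lemma}\label{lem:split}
Suppose that a column of $W$ has the form $a+m$, where $a$ and $m$ are columns of weights, $a\neq0$ and $m$ is thin. Then $\nu(T(W))\ge\min\{\Theta_0(W),\Theta_1(W),6e\}$.
\end{lemma}

\begin{proof}
Say $W_1=a+m$. By Lemma~\ref{lem:crude}, we may assume that $r_1$ is an integer sequence, so that $r_1(j)\ge2$ for all $j$. The sum of $z_1^az_2^m$ over the ordered bases $(z_1,z_2)$ of $L$ is $J_L(a)J_L(m)-(Q-1)J_L(a+m)$. Therefore
\[
(Q-1)T(W)=\sum_LJ_L(a)J_L(m)\prod_{k=2}^4J_L(W_k)-X+X',
\]
where
\[
X=\sum_Zz_1^az_2^m\prod_{k=2}^4\ \sum_{y_k\in\F_Q^2}(Zy_k)^{W_k}.
\]
Here $Z=(z_1,z_2)$ runs over the $4\times2$ matrices with totally isotropic column space, and $X'$ is the part of $X$ with $Z$ of rank at most $1$. For such $Z$, each sum over $y_k$ is divisible by $Q$, so $\nu(X')\ge6e$. By Lemma~\ref{lem:crude}, the sum over $L$ has valuation at least $\Theta_1(W)$. It remains to show that $\nu(X)\ge\Theta_0(W)$.

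Let $(z_{i1},z_{i2})$ be the rows of $Z$. The indicator of the condition on $Z$ is
\[
q^{-4}\sum_{t_1,t_2\in\F_q}\ \sum_{t_3\in\F_Q}\ \prod_{i=1}^4\chi(t_1z_{i1}\bar z_{i1})\,\chi(t_2z_{i2}\bar z_{i2})\,\chi(\Tr t_3z_{i1}\bar z_{i2}).
\]
Insert this in $X$ and expand it by Theorem~\ref{thm:stick}. Reduce the entries of $W_2,W_3,W_4$, and expand the factors $(Zy_k)^{W_k}$ by Lemma~\ref{lem:add}. Fix one term. For row $i$, let $\epsilon_i$ be the total of the sequences $\epsilon$ from Lemma~\ref{lem:add}. Let $s_{i1},s_{i2},s_{i3}$ be the weights taken from the three characters, and put $\delta_i=s_{i1}+s_{i2}+s_{i3}+s_{i3}'$, so that $\delta_i=\delta_i'$. Write $\epsilon=\sum_i\epsilon_i$ and $\delta=\sum_i\delta_i$. By \eqref{eq:sum} and \eqref{eq:sumq}, the valuation of the term is at least the sum of the following contributions.
\begin{itemize}
\item \underline{The coefficient}, including $q^{-4}$, gives $|\epsilon|+\sum_{j<e}(\delta(j)-4)$.
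\item \underline{The sums over $t_1,t_2,t_3$} give $\sum_{j<e}(4-\delta(j))^+$.
\item \underline{The sums over $y_2,y_3,y_4$} give $\sum_j(8-H(j)-\epsilon(j))^+$, since these six variables carry total weight at most $H-r_1+\epsilon$.
\item \underline{The sums over $z_{i1},z_{i2}$} give $\sum_j(2-h_i(j)-\epsilon_i(j)-\delta_i(j))^+$ for each $i$.
\end{itemize}
Let $C_j$ be the part that belongs to the positions $j$ and $j+e$. The first three items show that $C_j\ge8-H(j)$ and $C_j\ge8-H(j+e)$. Using the last item for each $i$ at a position where $h_i$ is the smaller of its two values, we also get
\[
C_j\ge\delta(j)-4+\sum_i\bigl(2-\min\{h_i(j),h_i(j+e)\}-\delta_i(j)\bigr)=4-\mu(j).\qedhere
\]
\end{proof}

We now remove the hypothesis of Lemma~\ref{lem:split} by a change of coordinates, at a small cost. Let $W$ be an array with reduced entries. Call a position $j$ \emph{deficient} if $H(j)=4$ and $h_i(j)<3$ for all $i$. Put $\hat H(j)=5$ if $j$ is deficient, and $\hat H(j)=H(j)$ otherwise. Define
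\[
\Theta(W)=\sum_{j=0}^{e-1}\max\{4-\mu(j),\ 8-\hat H(j),\ 8-\hat H(j+e)\}.
\]
The main estimate of the paper is as follows.

\begin{proposition}\label{prop:main}
Every array $W$ with reduced entries satisfies $\nu(T(W))\ge\Theta(W)$.
\end{proposition}

\begin{proof}
Suppose not. Among the counterexamples with the smallest value of $\nu(T(W))$, choose $W$ with as many thin columns as possible. By Lemma~\ref{lem:crude}, each $r_k$ is an integer sequence. If $W$ had a zero column or two thin columns, the same lemma would give $\nu(T(W))\ge\sum_j(2+(6-H(j))^+)\ge\Theta(W)$. So $1\le r_k(j)\le4$ for all $j,k$, and at least three columns are not thin. We call these columns \emph{free}. Each $\mu(j)$ is positive and congruent to $H(j)$ modulo $1$, so it is a positive integer.

We first modify $W$ without changing its monomials. Let $j$ be deficient, so that $r_k(j)=1$ for all $k$. Choose a free column $k$. Its digits in position $j-1$ have sum $pr_k(j-1)-1>0$, so some $w_{ik}$ has a positive digit there. Add $1$ to $w_{ik}(j)$. This lowers the digit in position $j-1$ by $1$, and raises the digit in position $j$ by $p$. Making one such change for each deficient $j$, we obtain an array $\tilde W$ with reduction $W$, row sums $\tilde h_i$, and total $\hat H$.

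\begin{claim}\label{cl:digits}
For every $j$, the matrix of $j$-th digits of the free columns of $\tilde W$ has a row or a column with sum at least $p-1$.
\end{claim}

\begin{proof}
If $j$ is deficient, then the modified entry has digit at least $p-1$. Otherwise, either $H(j)\ge5$ and some $r_k(j)\ge2$, or some $h_i(j)\ge3$. In both cases, a row or a column of the free part of $\tilde W$ has sum at least $2$ in position $j$. All row and column sums of $\tilde W$ are at most $4$ in position $j+1$. So the corresponding digit sum is at least $2p-4\ge p-1$.
\end{proof}

Let $\gamma\in\OO$, and let $U$ be an array. We say that the term $\gamma T(U)$ is \emph{controlled} by sequences $\epsilon_1,\dots,\epsilon_4$ of nonnegative integers, with sum $\epsilon$, if $\nu(\gamma)\ge|\epsilon|$ and the row sums of $U$ are at most $\tilde h_i+\epsilon_i$.

\begin{claim}\label{cl:small}
A controlled term satisfies $\nu(\gamma T(U))>\nu(T(W))$ in each of the following cases:
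\begin{enumerate}
\item[(a)] $U$ satisfies the hypothesis of Lemma~\ref{lem:split};
\item[(b)] $\epsilon\ne0$, or $U$ has more thin columns than $W$.
\end{enumerate}
\end{claim}

\begin{proof}
We have $\Theta_0(\tilde W)=\Theta(W)$. Indeed, passing to $\tilde W$ can raise $\mu(j)$ only if $j$ or $j+e$ is deficient, and then the maximum is attained by the term $8-5=3$. We also have $\Theta_1(\tilde W)\ge\Theta(W)$, summand by summand. This is clear unless $\mu(j)=1$. In that case $H(j)+H(j+e)\le17$, so one of $\hat H(j),\hat H(j+e)$ is at most $8$, and the summand of $\Theta_1(\tilde W)$ is at least $3$. Finally, $\Theta(W)\le4e$.

(a) Both $\Theta_0$ and $\Theta_1$ are nonincreasing in each $h_i(j)$, and drop by at most $1$ when it is raised by $1$. So Lemma~\ref{lem:split} gives $\nu(\gamma T(U))\ge\Theta(W)>\nu(T(W))$.

(b) We may replace $U$ by its reduction. We claim that $\hat H_U\le\hat H+\epsilon$, where $\hat H_U$ refers to $U$. This could fail only at a position $j$ that is deficient for $U$ and has $\hat H(j)=4$ and $\epsilon(j)=0$. But then $U$ and $W$ would have the same row sums in position $j$, so $j$ would be deficient for $W$, contrary to $\hat H(j)=4$. It follows that $\Theta(U)\ge\Theta_0(\tilde W)-|\epsilon|=\Theta(W)-|\epsilon|$. If $U$ is not a counterexample, then $\nu(\gamma T(U))\ge\Theta(W)>\nu(T(W))$. If it is, the inequality follows from the choice of $W$.
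\end{proof}

For each $j$, take a row or column as in Claim~\ref{cl:digits}. Choose a matrix of nonnegative integers that is supported on it, is bounded by the digits of $\tilde W$, and has sum $p-1$. These matrices are the digits of a matrix $S=(s_{ik})$ of weights, and the entries of $\tilde W-S$ are weights as well. Let $m_i$ and $o_k$ be the row and column sums of $S$. Then $\sum_im_i=\sum_ko_k=\one$, so $m=(m_i)$ is a thin column. Let $I=\{k\mid o_k\ne0\}$, a set of free columns. For $\xi\in(\F_Q^*)^I$, put
\[
\ell_\xi(v)=\sum_{k\in I}\xi_kv_k,\qquad
\phi_i(v)=\ell_\xi(v)^{m_i}\prod_kv_k^{\tilde w_{ik}-s_{ik}},\qquad
T_\xi=T(\phi_1,\dots,\phi_4).
\]

We first show that $\nu(T_\xi)>\nu(T(W))$. Fix $k_0\in I$, and use $\ell_\xi$ as a coordinate in place of $v_{k_0}$. Then $v_{k_0}$ is a linear combination of the new coordinates indexed by $I$. Reduce its exponent in each $\phi_i$, and expand by Lemma~\ref{lem:add}. This writes $T_\xi$ as a sum of controlled terms $\gamma T(U)$. In each of them, column $k_0$ has the form $a+m$, and the thin column of $W$, if there is one, is unchanged. Claim~\ref{cl:small}(a) applies if $a\ne0$, and Claim~\ref{cl:small}(b) applies if $a=0$.

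Now we expand $\ell_\xi(v)^{m_i}$ in the original coordinates. By Lemma~\ref{lem:add}, $T_\xi$ is a sum of controlled terms
\[
\gamma\prod_{k\in I}\xi_k^{\sum_i\tilde s_{ik}}\cdot T(\tilde W-S+\tilde S),
\]
where $\tilde S=(\tilde s_{ik})$ is supported on the columns in $I$, has row sums $m_i+\epsilon_i$, and $\nu(\gamma)=|\epsilon|$. Divide by $\prod_k\xi_k^{o_k}$, and sum over $\xi$. Up to the unit $(Q-1)^{|I|}$, this leaves exactly the terms in which each column sum of $\tilde S$ differs from $o_k$ by an integer sequence.

Consider such a term with $\epsilon=0$. The column sums of $\tilde S$ then add up to $\one$. If $|I|>1$, then $0<o_k(j)<1$ for $k\in I$, so these sums are at least $o_k$, and hence equal to $o_k$. The same equality is trivial if $|I|=1$. Thus every digit matrix of $\tilde S$ has the same row and column sums as that of $S$. The latter is supported on one row or column, so $\tilde S=S$. This term is a unit multiple of $T(\tilde W)=T(W)$.

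All other terms have valuation greater than $\nu(T(W))$ by Claim~\ref{cl:small}(b), and so does every $T_\xi$. This is a contradiction.
\end{proof}

\section{Hemisystems and classical graphs with $d\ge4$}\label{sec:final}

Let $\phi$ be an integral function of the form \eqref{eq:expand}. Let $\phi_+$ be the sum of its terms $\gamma_wv^w$ for which the sum $h$ of $w$ satisfies $h(0)\le h(e)$, and let $\phi_-=\phi-\phi_+$. Put $f=f_\phi$ and $f_\pm=f_{\phi_\pm}$.

\begin{proposition}\label{prop:vanish}
The functions $\phi_+$ and $\phi_-$ are integral, and $\lambda(f_\pm^2)$ and $\lambda(f_\pm^3f)$ lie in $p\OO$.
\end{proposition}

\begin{proof}
The group of diagonal matrices in $GL(V)$ preserves integrality, and has order prime to $p$. So the isotypic components of $\phi$ under this group are integral. Two monomials belong to the same character only if they differ by interchanging weights $0$ and $\one$, which does not affect $h(0)-h(e)$. Hence $\phi_\pm$ is a sum of isotypic components, and is integral.

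Put $j_0=0$ for the sign $+$, and $j_0=e$ for the sign $-$. Every monomial of $\phi_\pm$ has $h(j_0)\le h(j_0+e)$. We apply Lemma~\ref{lem:count}, and estimate each product of monomials using Proposition~\ref{prop:coef}.

For $\lambda(f_\pm^2)$, take two monomials of $\phi_\pm$, and define $H$ and $\mu$ for these two rows as in Section~\ref{sec:sums}. Now $L$ has dimension $1$, so by \eqref{eq:sum} their contribution has valuation at least
\[
\sum_{j=0}^{e-1}\bigl(\mu(j)-1+(4-H(j))^++(4-H(j+e))^+\bigr).
\]
The contribution vanishes unless $H$ is an integer sequence, in which case either $H=0$ or all $\mu(j)\ge1$. So we may assume that every summand is nonnegative. As $\mu(0)=H(j_0)$, the summand with $j=0$ is at least $3$.

For $\lambda(f_\pm^3f)$, take an array $W$ whose first three rows come from $\phi_\pm$ and whose last row comes from $\phi$. By Proposition~\ref{prop:main}, its contribution has valuation at least
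\[
12e+\sum_{j=0}^{e-1}(\mu(j)-16)+\Theta(W)\ \ge\ \mu(0)+4-\hat H(j_0).
\]
We have $H(j_0)=\mu(0)+t$, where $t=(h_4(j_0)-h_4(j_0+e))^+$ is an integer. If $h_4\ne0$, then its terms lie in $(0,4]$, so in any case $t\le3$. If $j_0$ is deficient, then $h_4(j_0)<3$, so $t\le2$. Hence $\hat H(j_0)\le\mu(0)+3$, and the valuation is at least $1$.
\end{proof}

\begin{theorem}\label{thm:hemi}
For $d\ge4$ and every prime power $q$, the dual polar space $DH(2d-1,q^2)$ has no hemisystem.
\end{theorem}

\begin{proof}
A hemisystem requires $q$ to be odd. Passing to the generators on a totally isotropic subspace of vector dimension $d-4$, we may assume that $d=4$. Let $f$ be $1$ on the hemisystem and $-1$ elsewhere. By Lemma~\ref{lem:fourier}, $f=f_\phi$ for an integral function $\phi$ of the form \eqref{eq:expand}. Since $f=f_++f_-$ and $f^2=1$, we have
\[
(f_+^3+f_-^3)f=1-3f_+f_-,\qquad f_+^2+f_-^2=1-2f_+f_-,
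\]
which gives \eqref{eq:identity}. Applying $\lambda$ and Proposition~\ref{prop:vanish}, we find that $p$ divides $\lambda(1)$. This contradicts \eqref{eq:lambda1}.
\end{proof}

\begin{remark}
An $m$-ovoid of $DH(2d-1,q^2)$ is a set of generators containing exactly $m$ of those on each next-to-maximal subspace. For $d\ge3$, an $m$-ovoid with $0<m<q+1$ is a hemisystem, see \cite{Van} and \cite[Theorem~1.1]{BLL}. So for $d\ge4$ there are no nontrivial $m$-ovoids.
\end{remark}

\begin{theorem}\label{thm:main}
For $d\ge4$ and $q\ge2$, no distance-regular graph has classical parameters $\bigl(d,-q,-\frac{q+1}{2},-\frac{1+(-q)^d}{2}\bigr)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:closed}, such a graph has a closed subgraph with parameters \eqref{eq:par} and diameter $4$. Proposition~\ref{prop:embed} then gives a hemisystem of $DH(7,q^2)$, contrary to Theorem~\ref{thm:hemi}.
\end{proof}

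\begin{corollary}\label{cor:class}
Let $\G$ be a distance-regular graph with classical parameters $(d,-q,\alpha,\beta)$, where $q\ge2$, $d\ge4$ and $c_2>1$. Then $q$ is a prime power, and $\G$ is the dual polar graph ${}^2A_{2d-1}(q)$ or the graph of Hermitian forms on $\F_{q^2}^d$.
\end{corollary}

\begin{proof}
If $a_1\ne0$, then by \cite{W99} either $\G$ is one of these graphs or it has parameters \eqref{eq:par}. Let $a_1=0$. Then $a_2=-\alpha(q-1)^2$, and $c_2=(1-q)(1+\alpha)>0$ shows that $a_2>0$. By \cite{Hir}, $\G$ has parameters \eqref{eq:par} with $q=3$, or parameters $(d,-2,-3,-1-(-2)^d)$. The latter determine the Hermitian forms graph over $\F_4$~\cite{IS}. Theorem~\ref{thm:main} excludes \eqref{eq:par} in both cases.
\end{proof}

\begin{remark}
The last step in the proof of Proposition~\ref{prop:vanish} gains exactly one power of $p$, and the same count with three coordinates gains none. We therefore do not settle the existence of hemisystems of $DH(5,q^2)$, a problem of Vanhove (see \cite[Section~4]{BLL}), or of graphs with parameters \eqref{eq:par} and $d=3$. Classical graphs with $c_2=1$ are not considered here.
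\end{remark}

\section*{AI use statement}
This paper was written by an AI system. None of its proofs depends on a computer calculation.

\end{document}
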